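\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hol}{\mathfrak{H}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\oP}{\overline{\Phi}}
\newcommand{\uP}{\underline{\Phi}}
\newcommand{\oX}{\overline{X}}

\title[Regularity of conjugacies at freezing: a short proof]{A short proof of the discrepancy in the regularity of conjugacies between affine and self-similar interval exchanges at freezing}
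\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37E05, 37C15, 37C45, 37D35}

\begin{document}

\begin{abstract}
Fr\k{a}czek and Kotlewski considered affine deformations of a self-similar interval exchange along a central direction. They found the zero-temperature asymptotics of the H\"older exponents of the conjugacy and of its inverse, and of the Hausdorff dimensions of the invariant and conformal measures. Their proof combines dimension and regularity formulas from an earlier paper with a theorem on the convergence of Gibbs measures. We prove their theorem, including the exponential error terms, without either ingredient. All four quantities are read off from one formula for the measures of the floors of Rokhlin towers, and their asymptotics follow from a diagonal rescaling of one matrix.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Poincar\'e, Denjoy and Herman, a circle diffeomorphism has been studied in two stages: one first maps it onto a rotation, and then asks how regular that map is. For flows on surfaces of higher genus, the rotations are replaced by interval exchange transformations (IETs), and the first stage is provided by Yoccoz's semi-conjugacy theorem \cite{Yo}. The second stage is already delicate for affine interval exchange transformations (AIETs).

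Let $T$ be a self-similar IET, and let $\omega$ be a \emph{central} vector, that is, one fixed by the self-similarity matrix of $T$. An AIET $f_t$ with log-slope vector $t\omega$ that is semi-conjugate to $T$ is in fact conjugate to it \cite{TU}. The conjugacy $h_t$ is the distribution function of the invariant measure $\mu_t$ of $f_t$, and $h_t^{-1}$ is the distribution function of a conformal measure $\nu_t$ for $T$. Berk, Fr\k{a}czek, Kotlewski and Trujillo \cite{BFKT} computed the Hausdorff dimensions of both measures and the supremal H\"older exponents $\Hol$ of both maps. Fr\k{a}czek and Kotlewski \cite{FK} then let $t\to+\infty$ and discovered that $\Hol(h_t)$ always tends to zero, whereas $\Hol(h_t^{-1})$ can have a positive limit.

Their result is expressed through a shift of finite type $X$, which codes the renormalization of $T$, and a locally constant potential $\Phi=\Phi_\omega$. We write $\oP$ and $\uP$ for the largest and smallest ergodic averages of $\Phi$, $\oX$ for the $\Phi$-maximizing subshift, and $m_0$ for the Gibbs measure of the zero potential. The definitions are recalled below. The following statement contains Theorems~1.1, 5.3 and~5.4 of \cite{FK}.

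\begin{theorem}\label{thm:main}
Let $T$ be a self-similar IET with primitive self-similarity matrix $M$, for instance an IET of hyperbolic periodic type. Let $\omega\neq0$ satisfy $M\omega=\omega$, and let $f_t\in\Aff(T,t\omega)$ for $t\in\R$. Then $\uP<\int\Phi\,dm_0<\oP$, and there is $\eta>0$ such that, for $t>0$,
\begin{gather*}
\Hol(h_t^{-1})=\frac{h_{top}(\oX)}{h_{top}(X)}+O(e^{-\eta t}),\qquad
\dim_H(\nu_t)=\frac{h_{top}(\oX)}{h_{top}(X)}+O(e^{-\eta t}),\\
\Hol(h_t)=\frac{h_{top}(X)}{(\oP-\uP)\,t+h_{top}(\oX)+O(e^{-\eta t})},\\
\dim_H(\mu_t)=\frac{h_{top}(X)}{(\oP-\int\Phi\,dm_0)\,t+h_{top}(\oX)+O(e^{-\eta t})}.
\end{gather*}
In particular, $\Hol(h_t^{-1})$ and $\dim_H(\nu_t)$ both tend to $h_{top}(\oX)/h_{top}(X)$, and
\[
\lim_{t\to+\infty}t\,\Hol(h_t)=\frac{h_{top}(X)}{\oP-\uP}
<\frac{h_{top}(X)}{\oP-\int\Phi\,dm_0}=\lim_{t\to+\infty}t\dim_H(\mu_t).
\]
\end{theorem}

The condition $\omega\ne0$ is implicit in \cite{FK}, since otherwise the last two denominators vanish.

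The proof in \cite{FK} has two substantial inputs. The first is the set of four formulas from \cite{BFKT}, obtained there by means of a Cantor model, a suspension of the renormalization, and estimates of information content. The second is the theorem of Chazottes, Gambaudo and Ugalde \cite{CGU} that the Gibbs measures converge exponentially fast at zero temperature. Jenkinson and Pollicott \cite{JP} recently gave an elementary proof of the convergence, which is originally due to Br\'emont \cite{Br}.

We use neither input. The four formulas follow from the measures of the tower floors (Lemma~\ref{lem:cells}), because a short interval meets at most two long floors. The pressure is estimated by a diagonal similarity (Proposition~\ref{prop:freeze}). The one remaining term, for which \cite{FK} needs the convergence of Gibbs measures, is controlled by viewing $\nu_t$ in the coordinate of $f_{t/2}$ and noting that its dimension there is at most one. The strict inequalities are also proved directly, and hyperbolicity is never used. We take for granted only textbook facts: the Perron--Frobenius theorem, the ergodic theorem for finite Markov chains, the mass distribution principle, and the formula for the entropy of a shift of finite type.

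The individual devices are classical. The Markov structure of $\nu_t$ appears in \cite{BFKT}, and in the language of Maharam measures in \cite{ANSS,Tu}. The cone argument that we use to derive it is standard for stationary Bratteli diagrams \cite{BKMS}. Lemma~\ref{lem:geo}(ii) is a version of Billingsley's lemma \cite{Bi}. The function $u$ of Section~\ref{sec:therm} is a sub-action in the sense of ergodic optimization \cite{Je}, or a visualization scaling in the sense of max algebra \cite{SSB}. Proposition~\ref{prop:freeze} is known, see \cite[Proposition~3]{CGU} and, for related results, \cite{ABG,Le}. Our proof of it uses the usual determinant bound for perturbed eigenvalues \cite{El}. The contribution of this note is the short route through these devices.

\section{AIETs, their conjugacies and the associated measures}\label{sec:aiet}

Let $I=[0,1)$ and let $\A$ be an alphabet of $d\ge2$ letters. An \emph{AIET} is a bijection of $I$ that is affine and increasing on each of $d$ intervals of the form $[a,b)$, which partition $I$ and are labelled by $\A$. The logarithms of its slopes form its \emph{log-slope vector} in $\R^{\A}$. An \emph{IET} is an AIET with all slopes equal to $1$.

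Fix an IET $T$, with intervals $I_\alpha$ of lengths $\lambda_\alpha$. We write $f\in\Aff(T,\omega)$ if $f$ is an AIET with log-slope vector $\omega$ and $h\circ f=T\circ h$, where $h:I\to I$ is continuous, non-decreasing, and maps the interval of $f$ labelled $\alpha$ onto $I_\alpha$ for each $\alpha$. A finite Borel measure $\nu$ on $I$ is \emph{$\omega$-conformal} if
\[
\nu(TZ)=e^{\omega_\alpha}\nu(Z)\qquad\text{for all }\alpha\in\A\text{ and all Borel }Z\subset I_\alpha.
\]
Since $h^{-1}(TZ)=f(h^{-1}Z)$, the measure $\nu=h_*\Leb$ is $\omega$-conformal. If it has no atoms, then $h$ is a homeomorphism and $h^{-1}$ is the distribution function of $\nu$. In that case $h$ is the distribution function of the $f$-invariant measure $\mu=(h^{-1})_*\Leb$.

The dimension $\dim_H(m)$ of a probability measure $m$ is the infimum of the Hausdorff dimensions of sets of full measure. We write $\Hol(g)$ for the supremum of the H\"older exponents of $g$. In \cite{FK} exponents above $1$ are allowed and refer to derivatives. This makes no difference here, because for $t>0$ our maps will turn out to have $\Hol<1$.

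The following lemma is all the geometry that we need.

\begin{lemma}\label{lem:geo}
Let $m$ be a Borel probability measure on $I$, and let $a,b>0$. For $k\ge1$ let $\mathcal P_k$ be a finite partition of $I$ into intervals, and let $P_k(x)$ be its element containing $x$.
\begin{enumerate}[\upshape(i)]
\item Let $E$ be a Borel set and $C\ge1$. If $m(P_k(x))\le Ce^{-ak}$ and $|P_k(x)|\ge C^{-1}e^{-bk}$ for all $x\in E$ and $k\ge1$, then $m(E\cap U)=O(|U|^{a/b})$ uniformly over intervals $U$.
\item If $-\frac1k\log m(P_k(x))\to a$ and $-\frac1k\log|P_k(x)|\to b$ for $m$-almost every $x$, then $\dim_H(m)=a/b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $C^{-1}e^{-b(k+1)}\le|U|<C^{-1}e^{-bk}$ for some $k\ge1$. The elements of $\mathcal P_k$ that meet $E$ are longer than $U$, so at most two of them meet $U$. Hence $m(E\cap U)\le2Ce^{-ak}=O(|U|^{a/b})$.

(ii) Fix $0<\varepsilon<\min(a,b)$. For $C\in\N$ let $E_C$ be the set of $x$ such that $e^{ak}m(P_k(x))$ and $e^{bk}|P_k(x)|$ lie in $[C^{-1}e^{-\varepsilon k},Ce^{\varepsilon k}]$ for every $k$. The union of the sets $E_C$ has full measure. For every $k$, the set $E_C$ is covered by at most $Ce^{(a+\varepsilon)k}$ intervals of length at most $Ce^{-(b-\varepsilon)k}$. Thus $\dim_H(m)\le\frac{a+\varepsilon}{b-\varepsilon}$. If $m(E_C)>0$, then (i) and the mass distribution principle, applied to $m|_{E_C}$, give $\dim_H(m)\ge\frac{a-\varepsilon}{b+\varepsilon}$. Now let $\varepsilon\to0$.
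\end{proof}

\section{Self-similar IETs and their conformal measures}\label{sec:self}

From now on $T$ is \emph{self-similar}: some iterate of Rauzy--Veech induction reproduces $T$ up to a rescaling $R(x)=\theta x$ with $\theta>1$. We use only the following consequences. There are return times $q_\alpha\ge1$ such that
\begin{equation}\label{eq:return}
T^{q_\alpha}R^{-1}=R^{-1}T\quad\text{on }I_\alpha.
\end{equation}
The floors $T^iR^{-1}I_\alpha$, indexed by $\Sigma=\{(\alpha,i):\alpha\in\A,\ 0\le i<q_\alpha\}$, are intervals that partition $I$, and each of them lies in a single interval $I_{\beta(\alpha,i)}$. The \emph{self-similarity matrix} is $M_{\alpha\beta}=\#\{i:\beta(\alpha,i)=\beta\}$, and we assume that it is primitive. Adding up the lengths of the floors gives $M^T\lambda=\theta\lambda$, so $\theta$ is its Perron--Frobenius eigenvalue.

Regard $e=(\alpha,i)\in\Sigma$ as an edge $\beta(\alpha,i)\to\alpha$ of a directed graph with vertex set $\A$, and let $X\subset\Sigma^\Z$ be the shift of bi-infinite paths in this graph. Fix $\omega\neq0$ with $M\omega=\omega$. Put
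\[
\Phi(\alpha,i)=\sum_{0\le j<i}\omega_{\beta(\alpha,j)},\qquad
\Phi(w)=\Phi(e_1)+\dots+\Phi(e_k)
\]
for a path $w=e_1\dots e_k$ of length $|w|=k$, and put $\Phi(x)=\Phi(x_1)$ for $x\in X$. These are the shift $X$ and the potential $\Phi_\omega$ of \cite{FK}.

An edge $e=(\alpha,i):\beta\to\alpha$ carries the affine contraction $g_e=T^iR^{-1}:I_\alpha\to I_\beta$. To a path $w=e_1\dots e_k$ ending at $\alpha$ we attach the interval
\[
J_w=g_{e_1}\circ\dots\circ g_{e_k}(I_\alpha).
\]
Each $I_\beta$ is the disjoint union of the intervals $J_e$ over the edges $e$ leaving $\beta$. By induction, the intervals $J_w$ with $|w|=k$ form nested partitions of $I$, of mesh at most $\theta^{-k}$.

For $t\in\R$ define the primitive $d\times d$ matrix
\[
A_t(\beta,\alpha)=\sum_{e:\beta\to\alpha}e^{t\Phi(e)}.
\]
Let $e^{\rho(t)}$ be its Perron--Frobenius eigenvalue. Let $r=r(t)$ and $\ell=\ell(t)$ be its positive right and left eigenvectors, normalized by $\sum_\alpha r_\alpha=\langle\ell,r\rangle=1$. Since $A_0=M^T$ is the adjacency matrix of the graph, $\rho(0)=\log\theta=h_{top}(X)$.

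\begin{lemma}\label{lem:cells}
If $\nu$ is a $t\omega$-conformal probability measure, then for every path $w$ of length $k$ ending at $\alpha$,
\[
\nu(J_w)=e^{t\Phi(w)-k\rho(t)}\,r_\alpha.
\]
In particular, there is at most one such measure.
\end{lemma}

\begin{proof}
Put $\nu^k(Z)=\nu(R^{-k}Z)$. Let $Z\subset I_\alpha$, and let $e$ be an edge ending at $\alpha$. Following $R^{-1}Z$ up its tower and using \eqref{eq:return}, we get
\[
\nu(g_eZ)=e^{t\Phi(e)}\nu^1(Z),\qquad
\nu^1(TZ)=e^{t(M\omega)_\alpha}\nu^1(Z)=e^{t\omega_\alpha}\nu^1(Z).
\]
So $\nu^1$ is again $t\omega$-conformal, and we can iterate. Writing $v^k_\alpha=\nu^k(I_\alpha)$, we obtain
\[
\nu(J_w)=e^{t\Phi(w)}v^k_\alpha\qquad\text{and}\qquad v^k=A_tv^{k+1}.
\]
The vectors $y^k=e^{k\rho(t)}v^k$ are non-negative and $\langle\ell,y^k\rangle$ does not depend on $k$, so they are bounded. By the Perron--Frobenius theorem, $e^{-n\rho(t)}A_t^n\to r\ell^T$. Letting $n\to\infty$ in $y^k=e^{-n\rho(t)}A_t^ny^{k+n}$ gives $y^k=\langle\ell,y^0\rangle r$ for all $k\ge0$. The coordinates of $y^0$ sum to $1$, so $y^k=r$.
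\end{proof}

The Gibbs measure of $t\Phi$ is the stationary irreducible Markov measure $m_t$ on $X$ given on cylinders by
\begin{equation}\label{eq:gibbs}
m_t[w]=\ell_\beta\,e^{t\Phi(w)-|w|\rho(t)}\,r_\alpha\qquad\text{for }w:\beta\to\alpha.
\end{equation}

\section{The pressure in the zero-temperature regime}\label{sec:therm}

Let $\oP$ and $\uP$ be the largest and smallest values of $\Phi(w)/|w|$ over closed paths $w$. They are attained, because a closed path splits into closed paths with no repeated vertex. As in \cite{FK}, the subshift $\oX$ consists of those $x\in X$ in which every word $x_nx_{n+1}$ occurs in a periodic orbit that has average $\oP$ and is \emph{elementary}, meaning that no symbol repeats within a period.

Let $u_\beta$ be the maximum of $\Phi(w)-|w|\oP$ over all paths $w$ starting at $\beta$, the empty path included. The maximum exists, since erasing a closed subpath does not decrease this quantity. Prefixing an edge to an optimal path shows that
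\begin{equation}\label{eq:psi}
\Psi(e):=\Phi(e)-\oP+u_\alpha-u_\beta\le0\qquad\text{for every }e:\beta\to\alpha.
\end{equation}
Call $e$ \emph{tight} if $\Psi(e)=0$. The terms involving $u$ telescope along paths. Hence a closed path has average $\oP$ exactly when all its edges are tight. Moreover,
\begin{equation}\label{eq:extreme}
\max_{|w|=k}\Phi(w)=k\oP+O(1),\qquad \min_{|w|=k}\Phi(w)=k\uP+O(1).
\end{equation}
In the first formula the upper bound is \eqref{eq:psi}, and the lower bound comes from running around a closed path of tight edges. The second formula is the first one for $-\omega$.

\begin{lemma}\label{lem:strict}
Not every edge is tight. Consequently, $\uP<\int\Phi\,dm_t<\oP$ for every $t$.
\end{lemma}

\begin{proof}
Suppose that $\Psi\equiv0$, and let $G$ be the function on $I$ equal to $u_\alpha$ on $I_\alpha$. Since $\Phi(\alpha,0)=0$, the tightness of the edges $(\alpha,0)$ says that $G(R^{-1}x)=G(x)-\oP$ for all $x\in I$. Taking $x=0$ gives $\oP=0$. Then $G(x)=G(R^{-k}x)=G(0)$ for large $k$. So $u$ is constant and $\Phi\equiv0$.

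It follows that in each sum $\omega_\alpha=(M\omega)_\alpha=\sum_{i<q_\alpha}\omega_{\beta(\alpha,i)}$ all terms but the last vanish. Therefore the vector $(|\omega_\alpha|)_{\alpha\in\A}$ is also fixed by $M$. Pairing it with $\lambda$ and using $M^T\lambda=\theta\lambda$, $\theta>1$, gives $\omega=0$, a contradiction.

As $m_t$ is shift-invariant and gives positive mass to every edge, $\int\Phi\,dm_t-\oP=\int\Psi\,dm_t<0$. The same argument for $-\omega$ gives the other inequality.
\end{proof}

We will express everything through the two functions
\[
p(t)=\rho(t)-t\oP,\qquad \delta(t)=\oP-\int\Phi\,dm_t.
\]
Note that $p(0)=h_{top}(X)$, and that $0<\delta(t)<\oP-\uP$ by Lemma~\ref{lem:strict}.

\begin{proposition}\label{prop:freeze}
Let $c$ be the least value of $|\Psi(e)|$ over the edges that are not tight. For $t\ge0$ we have $p(t)>0$ and
\[
p(t)=h_{top}(\oX)+O(e^{-ct/d}).
\]
\end{proposition}

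\begin{proof}
The matrix $B_t(\beta,\alpha)=\sum_{e:\beta\to\alpha}e^{t\Psi(e)}$ is conjugate to $e^{-t\oP}A_t$ by the diagonal matrix with entries $e^{tu_\alpha}$. So its spectral radius is $z_t=e^{p(t)}$. As $t\to+\infty$, it decreases to the adjacency matrix $B_\infty$ of the graph of tight edges, and $B_t-B_\infty=O(e^{-ct})$.

Let $z_\infty$ be the spectral radius of $B_\infty$. There is a closed path of tight edges, so $z_\infty\ge1$. The matrix $B_t$ is primitive and differs from $B_\infty$ by Lemma~\ref{lem:strict}, so the Perron--Frobenius theorem gives $z_\infty<z_t\le z_0$. In particular $p(t)>0$. Every eigenvalue of $B_\infty$ is at distance at least $z_t-z_\infty$ from $z_t$, and $z_t$ is an eigenvalue of $B_t$. Hence
\[
(z_t-z_\infty)^d\le|\det(z_t-B_\infty)|=|\det(z_t-B_\infty)-\det(z_t-B_t)|=O(e^{-ct}).
\]

It remains to see that $\log z_\infty=h_{top}(\oX)$. All symbols occurring in $\oX$ are tight. Conversely, let $ee'$ occur in a periodic sequence of tight edges. A shortest tight path that begins with $e'$ and ends with $e$ closes up to an elementary orbit of average $\oP$ containing $ee'$. So the periodic points of $\oX$ are exactly the periodic sequences of tight edges. Thus the powers of $B_\infty$ and of the adjacency matrix of $\oX$ have the same traces, and the two matrices have the same spectral radius. Its logarithm is $h_{top}(\oX)$.
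\end{proof}

\section{Asymptotics of the dimensions and of the H\"older exponents}

For $t\ge0$ let $h_t$ be the semi-conjugacy from $f_t\in\Aff(T,t\omega)$ to $T$, and let $\nu_t=(h_t)_*\Leb$. By Lemma~\ref{lem:cells}, $\nu_t$ is the unique $t\omega$-conformal probability measure. In particular $\nu_0=\Leb$. We write $\asymp$ for equality up to a factor bounded away from $0$ and $\infty$, with bounds that may depend on $t$ but not on $k$ or $w$. Lemma~\ref{lem:cells} and \eqref{eq:extreme} give
\begin{equation}\label{eq:maxmin}
\max_{|w|=k}\nu_t(J_w)\asymp e^{-kp(t)},\qquad
\min_{|w|=k}\nu_t(J_w)\asymp e^{-k(p(t)+t(\oP-\uP))}.
\end{equation}
Since $p(t)>0$, the measure $\nu_t$ has no atoms. So $h_t$ is a homeomorphism, and $h_0$ is the identity. Lebesgue measure is the only $0$-conformal probability measure, so $\mu_t=(h_t^{-1})_*\Leb$ is the only $f_t$-invariant one. Finally,
\begin{equation}\label{eq:swap}
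|h_t^{-1}J_w|=\nu_t(J_w),\qquad \mu_t(h_t^{-1}J_w)=|J_w|\asymp e^{-|w|p(0)}.
\end{equation}

The next proposition recovers the four formulas of \cite{BFKT}. We treat the two dimensions together by allowing two parameters.

\begin{proposition}\label{prop:formulas}
For all $s,t\ge0$,
\begin{equation}\label{eq:two}
\dim_H\big((h_s^{-1})_*\nu_t\big)=\frac{p(t)+t\delta(t)}{p(s)+s\delta(t)}.
\end{equation}
Moreover, for $t>0$,
\begin{alignat}{2}
\dim_H(\nu_t)&=\frac{p(t)+t\delta(t)}{p(0)},\qquad&
\dim_H(\mu_t)&=\frac{p(0)}{p(t)+t\delta(0)},\label{eq:dims}\\
\Hol(h_t^{-1})&=\frac{p(t)}{p(0)},&
\Hol(h_t)&=\frac{p(0)}{p(t)+t(\oP-\uP)}.\label{eq:hol}
\end{alignat}
\end{proposition}

\begin{proof}
Let $w_k(x)$ be the path of length $k$ with $x\in J_{w_k(x)}$. By Lemma~\ref{lem:cells} and \eqref{eq:gibbs}, $\nu_t(J_w)\asymp m_t[w]$. The ergodic theorem for $m_t$ therefore gives $\frac1k\Phi(w_k(x))\to\oP-\delta(t)$ for $\nu_t$-almost every $x$. For such $x$ and every $s\ge0$, Lemma~\ref{lem:cells} yields
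\[
-\tfrac1k\log\nu_s(J_{w_k(x)})\longrightarrow p(s)+s\delta(t)>0.
\]
The interval $h_s^{-1}J_w$ has length $\nu_s(J_w)$, and its mass for $(h_s^{-1})_*\nu_t$ is $\nu_t(J_w)$. So \eqref{eq:two} is Lemma~\ref{lem:geo}(ii) for the partitions $\{h_s^{-1}J_w:|w|=k\}$. Setting either parameter equal to zero gives \eqref{eq:dims}.

The distribution function of a measure $m$ is $\gamma$-H\"older exactly when $m(U)=O(|U|^\gamma)$ for all intervals $U$. Apply Lemma~\ref{lem:geo}(i) with $E=I$, first to $\nu_t$ and the intervals $J_w$, and then to $\mu_t$ and the intervals $h_t^{-1}J_w$. By \eqref{eq:maxmin} and \eqref{eq:swap}, the maps $h_t^{-1}$ and $h_t$ are H\"older with the exponents in \eqref{eq:hol}. No larger exponent is possible, as is shown in the first case by the intervals $J_w$ of largest mass, and in the second by the intervals $h_t^{-1}J_w$ of smallest length, as $|w|\to\infty$. Since $0<\delta<\oP-\uP$, each exponent is strictly smaller than the dimension above it in \eqref{eq:dims}, and hence smaller than $1$.
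\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities $\uP<\int\Phi\,dm_0<\oP$ are Lemma~\ref{lem:strict}. A measure on the line has dimension at most $1$, so \eqref{eq:two} with $s=t/2$ gives $p(t)+t\delta(t)\le p(t/2)+\frac t2\delta(t)$. By Proposition~\ref{prop:freeze},
\[
0\le t\delta(t)\le2\big(p(t/2)-p(t)\big)=O(e^{-\eta t}),\qquad\text{where }\eta=\frac{c}{2d}.
\]
Substitute this estimate, together with $p(t)=h_{top}(\oX)+O(e^{-\eta t})$, $p(0)=h_{top}(X)$ and $\delta(0)=\oP-\int\Phi\,dm_0$, into \eqref{eq:dims} and \eqref{eq:hol}.
\end{proof}

\begin{remark}
The behavior as $t\to-\infty$ follows by applying the theorem to $-\omega$. This replaces $\Phi$ by $-\Phi$, and $\oX$ by the $\Phi$-minimizing subshift.
\end{remark}

\section{An example}

In \cite[Section~6]{FK} the limits are evaluated for an exchange of five intervals, using a computer to find the extremal loops. With \eqref{eq:psi} this step can be checked by hand. In that example $\theta\approx5.55$ and $\omega=(-1,-2,-1,2,1)$. Our matrix $A_t$ is the transpose of the matrix $M(t\omega)$ listed there. With $y=e^{-t}$, it reads
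\[
A_t=\begin{pmatrix}
1&1&1&1&1\\
1&1+y&0&0&0\\
0&0&1+y&y^{-2}+y^{-1}+1&y^{-1}+1\\
0&0&0&1+y&y\\
y+y^2&y+y^2+y^3&y+y^2&y^{-1}+y&1+y
\end{pmatrix},
\]
where a monomial $y^{j}$ stands for an edge with $\Phi=-j$. For $u=(2,2,2,0,1)$ and $v=(1,2,1,0,0)$, every edge $e:\beta\to\alpha$ satisfies
\[
-1+v_\beta-v_\alpha\le\Phi(e)\le u_\beta-u_\alpha.
\]
There are loops of weights $0$ and $-1$, so $\oP=0$ and $\uP=-1$. The proof of Proposition~\ref{prop:freeze} applies to any $u$ satisfying \eqref{eq:psi}, and the present choice gives
\[
B_\infty=\begin{pmatrix}
1&1&1&0&0\\
1&1&0&0&0\\
0&0&1&1&1\\
0&0&0&1&1\\
1&1&1&1&1
\end{pmatrix}.
\]
Every column sums to $3$, so $h_{top}(\oX)=\log3$. Therefore
\[
\Hol(h_t^{-1})\to\frac{\log3}{\log\theta}\approx0.64\qquad\text{and}\qquad t\,\Hol(h_t)\to\log\theta,
\]
in agreement with \cite{FK}.

\end{document}
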